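\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ricc}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hM}{\hat M}
\newcommand{\tM}{\tilde M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[Maps of finite $f$--energy into aspherical manifolds]{Topology of smooth metric measure spaces via maps of finite $f$--energy into aspherical manifolds}
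\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homotopy classes of maps of finite $f$--energy from a complete manifold with spectrally non--negative $\infty$--Bakry--\'Emery Ricci tensor into a compact aspherical manifold. This removes the curvature assumption on the target from theorems of Schoen--Yau and of Rimoldi--Veronelli, reaches the endpoint of the spectral assumption, and identifies the exceptional cases. Both the class of targets and the spectral constant are optimal. For arbitrary compact targets we obtain restrictions on the image of the fundamental group, with applications to steady and expanding gradient Ricci solitons.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $(M^m,g_M)$, $m\geq2$, and $(N,g_N)$ be complete connected Riemannian manifolds, and let $f\in C^\infty(M)$. We write
\[
dV_f=e^{-f}dV_M,\qquad \Delta_f=\Delta-g_M(\nabla f,\nabla\,\cdot),\qquad \ricc_f=\ricc+\Hess f .
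\]
Integrals are taken with respect to $dV_f$ unless another measure is displayed, and coverings of $M$ carry the lifted metric and weight. A \emph{map of finite $f$--energy} is a continuous $W^{1,2}_{loc}$ map $u:M\to N$ with $\int_M|du|^2<\infty$. The manifold $M$ is \emph{$f$--parabolic} if there are $\varphi_j\in C_c^\infty(M)$ with $\varphi_j\to1$ in $L^2_{loc}$ and $\int|\nabla\varphi_j|^2\to0$. This is the case whenever $\vol_f(M)<\infty$.

R. Schoen and S.--T. Yau \cite{SY} proved that a finite energy map from a complete non--compact manifold with $\ricc\geq0$ into a compact manifold of non--positive sectional curvature is homotopic to a constant. S. Pigola, M. Rigoli and A. G. Setti \cite{PRS} allowed a spectral lower bound on $\ricc$. The weighted theory is due to M. Rimoldi and G. Veronelli \cite{RV}. For the same targets and non--compact $M$, their main theorem shows that a map of finite $f$--energy is homotopic to a constant in two situations. In the first, $\ricc_f\geq0$ and one of the following holds: (a) $f$ is bounded; (b) $f$ is convex with unbounded critical set; (c) $\vol_f(M)=\infty$; (d) $\ricc_f>0$ at a point; (e) $\ricc$ is definite at a point. In the second, $\ricc_f\geq-k^2$ with $k\not\equiv0$, and $\lambda_1(-\Delta_f-Hk^2)\geq0$ for some $H>1$. They also show that, if $\ricc_f\geq0$ and $N$ is negatively curved, the map can be deformed to a constant or to a totally geodesic map into a geodesic.

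Related vanishing theorems for $f$--harmonic maps appear in \cite{WX,HLX}. M. Vieira \cite{Vi} proved that, when $\ricc_f\geq0$, a non--zero weighted $L^2$ harmonic $1$--form forces $\vol_f(M)<\infty$ and a splitting of the universal cover. For compact domains with $\ricc\geq0$, J. Dibble \cite{Di} studied energy minimizers into targets without conjugate points.

The arguments of \cite{SY,PRS,RV} use the curvature of $N$ both to find a harmonic representative and to apply the Bochner formula to it. We show that only the topology of $N$ matters. Recall that $N$ is \emph{aspherical} if $\pi_j(N)=0$ for all $j\geq2$. Our assumption on the domain is the endpoint $H=1$:
\begin{equation}\label{H}
\ricc_f\geq-k^2,\qquad \int_Mk^2\varphi^2\leq\int_M|\nabla\varphi|^2\quad\text{for all }\varphi\in C_c^\infty(M),
\end{equation}
where $k\in C^\infty(M)$ may vanish identically.

\begin{thm}\label{thA}
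Assume \eqref{H}, let $N$ be compact and aspherical, and let $u:M\to N$ have finite $f$--energy. Then $u$ is homotopic to a constant, unless all of the following hold.
\begin{itemize}
\item[(i)] $k\equiv0$ and $\vol_f(M)<\infty$.
\item[(ii)] The universal cover is a Riemannian product $\tM=\rr^\ell\times\Sigma$ with $\ell\geq1$, the function $f$ is constant along $\rr^\ell$, and $\vol_f(\Sigma)<\infty$.
\item[(iii)] $u$ is homotopic to $\beta\circ\alpha$, where $\alpha:M\to Y$ is a totally geodesic map into a compact flat manifold and $\beta:Y\to N$ is smooth and $\pi_1$--injective.
\end{itemize}
\end{thm}

Conversely, under (i) every map $\beta\circ\alpha$ as in (iii) has finite $f$--energy.

\begin{remark}
Theorem \ref{thA} contains the main theorem of \cite{RV}. On non--compact manifolds with $\ricc_f\geq0$, (a) and (b) imply (c), see \cite{WW,RV}. Both (c) and $k\not\equiv0$ exclude (i), while (d) and (e) exclude (ii). If $N$ is negatively curved, then $Y$ is a circle by Preissmann's theorem, and $\beta$ can be taken to be a closed geodesic. Among the new targets are the compact nilmanifolds and solvmanifolds which carry no metric of non--positive curvature. To our knowledge, the extension to aspherical targets is new even for $f\equiv0$ and $\ricc\geq0$.
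\end{remark}

\begin{remark}
Theorem \ref{thA} fails for every compact $N$ which is not aspherical, and for some non--compact hyperbolic $N$ (Remark \ref{rem_sharp}). It also fails if $k^2$ is replaced by $Hk^2$ in the integral inequality, for any $H<1$ (Proposition \ref{prop_sharp}).
\end{remark}

Theorem \ref{thA} follows from a result with no topological assumption on $N$. If $M$ is $f$--parabolic, then \eqref{H} forces $k\equiv0$. Hence the three cases below cover all manifolds satisfying \eqref{H}.

\begin{thm}\label{thB}
Let $u:M\to N$ have finite $f$--energy, and set $\Gamma=u_\sharp\pi_1(M)$.
\begin{itemize}
\item[(\textbf{I})] Suppose that $\ricc_f\geq0$, that $M$ is $f$--parabolic with $\vol_f(M)=\infty$, and that $N$ is compact. Then every finitely generated subgroup of $\Gamma$ is finite.
\item[(\textbf{II})] Suppose that \eqref{H} holds and that $M$ is not $f$--parabolic. Then, for any complete $N$, we have $|\Gamma|\leq2$. If $|\Gamma|=2$, the corresponding double cover is a product $\rr\times\Sigma$ whose deck involution reverses the line, and
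\[
f=f_1(t)+f_2(y),\quad f_1''=-k^2,\quad \int_\rr e^{f_1}dt<\infty,\quad \vol_{f_2}(\Sigma)<\infty .
\]
In particular $\Gamma$ is trivial if $k\equiv0$.
\item[(\textbf{III})] Suppose that $\ricc_f\geq0$ and $\vol_f(M)<\infty$. Then $\tM=\rr^\ell\times\Sigma$ for some $\ell\geq0$, with $f$ constant along $\rr^\ell$ and $\vol_f(\Sigma)<\infty$. Moreover $\pi_1(M)$ acts isometrically on $\rr^\ell$ with finite kernel and discrete cocompact image.
\end{itemize}
\end{thm}

Part (\textbf{III}) does not involve $u$. For compact $M$ it follows from the Cheeger--Gromoll--Lichnerowicz splitting theorem, see \cite{WW}, which in general fails for unbounded $f$. In part (\textbf{I}) we have not been able to decide whether $|\Gamma|\leq2$. This does not affect Theorem \ref{thA}, where $\Gamma$ is torsion free.

We single out two consequences. The first gives the conclusion of \cite[Corollary B (i)]{RV} without any of (a)--(e).

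\begin{coro}\label{corC}
Let $M$ be non--compact and satisfy \eqref{H}. If $D\subset M$ is a compact domain with smooth, connected and simply connected boundary, then $\pi_1(D)$ is finite.
\end{coro}

\begin{coro}\label{corD}
Let $\ricc_f=\lambda g_M$ with $f$ non--constant. Suppose that either $\lambda=0$, or $\lambda<0$ and the scalar curvature satisfies $S\geq(m-1)\lambda$ and $S\not\equiv(m-1)\lambda$. Then every map of finite $f$--energy from $M$ into a complete manifold is trivial on $\pi_1$. In particular, every domain as in Corollary \ref{corC} is simply connected.
\end{coro}

Section \ref{sec_cov} encodes a map by functions on a covering of $M$ and recalls the analytic tools. Section \ref{sec_van} contains the main step, a volume estimate for this covering obtained by optimal transport, and proves part (\textbf{I}) of Theorem \ref{thB}. Part (\textbf{II}) and the optimality of $H=1$ are proved in Section \ref{sec_spec}, and part (\textbf{III}) in Section \ref{sec_fin}. Theorem \ref{thA} and the corollaries are deduced in Section \ref{sec_app}.

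\section{Coverings and relations between maps and measures}\label{sec_cov}

Let $u:M\to N$ have finite $f$--energy. Let $\pi:\hM\to M$ be the normal covering associated with $\ker u_\sharp$. Its deck group is $\Gamma=u_\sharp\pi_1(M)$.

\begin{lemma}\label{lem_lift}
Let $\chi\geq0$ be a Lipschitz function on $N$, compactly supported in a simply connected open set $U$. There is a function $\phi_\chi$ on $\hM$ which locally coincides either with $0$ or with $\chi\circ u\circ\pi$, and which is positive at exactly one point of each fiber over $\{\chi\circ u>0\}$. The restriction of $\pi$ to $\supp\phi_\chi$ is proper.
\end{lemma}

\begin{proof}
The map $u$ sends loops in $u^{-1}(U)$ to contractible loops. Hence $\pi$ is trivial over this open set. Choose a continuous section $\varsigma$ over it. Set $\phi_\chi=\chi\circ u\circ\pi$ on the image of $\varsigma$, and $\phi_\chi=0$ elsewhere. Over a compact set $A$, the support of $\phi_\chi$ lies in the compact set $\varsigma(A\cap u^{-1}(\supp\chi))$.
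\end{proof}

If $N$ is compact, choose finitely many such functions with $\sum_{j=1}^J\chi_j^2=1$, and put $\phi=(\sum_j\phi_{\chi_j}^2)^{1/2}$. Then $\pi$ is proper on $\supp\phi$, each fiber meets $\{\phi>0\}$ in at most $J$ points, and
\begin{equation}\label{gauge}
\sum_{\gamma\in\Gamma}\phi^2\circ\gamma=1,\qquad \sum_{\gamma\in\Gamma}|\nabla\phi|^2\circ\gamma\leq C_N|du|^2\circ\pi .
\end{equation}
Here $J$ and $C_N$ depend only on $N$. Multiplication by $\phi^2$ lifts probability densities from $M$ to $\hM$.

For a probability measure $\mu=\varrho\,dV_f$, set
\[
\Ent\mu=\int\varrho\log\varrho,\qquad I(\mu)=4\int|\nabla\sqrt\varrho|^2 .
\]
By Jensen's inequality, $\Ent\mu\geq-\log\vol_f(A)$ whenever $\mu(A)=1$. Let $W_2$ be the quadratic Wasserstein distance, and let $P_s=e^{s\Delta_f}$, with kernel $p_s$. The action of $P_s$ on measures commutes with $\pi_*$.

We shall use the following known facts about a complete weighted manifold with $\ricc_f\geq0$. In (F1) and (F2), the given measures are compactly supported probability measures of finite entropy.

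\begin{itemize}
\item[(F1)] (\cite{CMS}.) Given $\mu_0$ and $\mu_1$, there is a random minimizing geodesic $c:[0,1]\to M$ whose endpoints form an optimal coupling of $\mu_0$ and $\mu_1$, and such that the law $\mu_\tau$ of $c(\tau)$ satisfies
\[
\Ent\mu_\tau\leq(1-\tau)\Ent\mu_0+\tau\Ent\mu_1 .
\]
In particular, let $A_0,A_1$ be bounded Borel sets of positive volume. If a Borel set $A$ contains $c(\tau)$ for all minimizing geodesics $c$ from $A_0$ to $A_1$, then
\begin{equation}\label{BM}
\vol_f(A)\geq\vol_f(A_0)^{1-\tau}\vol_f(A_1)^\tau .
\end{equation}

\item[(F2)] (\cite{AGS,AGMR}.) The semigroup $P_s$ preserves mass and satisfies the evolution variational inequality
\[
\tfrac12\tfrac{d}{ds}W_2^2(P_s\mu,\sigma)\leq\Ent\sigma-\Ent P_s\mu\quad\text{for a.e. }s>0 .
\]
The curve $P_s\mu$ has speed $I(P_s\mu)^{1/2}$, and its entropy decreases at the rate $I(P_s\mu)\leq I(\mu)$. Therefore
\begin{align}
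W_2(P_s\mu,\mu)&\leq s\,I(\mu)^{1/2},\label{speed}\\
W_2^2(P_s\mu,\sigma)-W_2^2(\mu,\sigma)&\leq2s\big(\Ent\sigma-\Ent\mu+sI(\mu)\big).\label{EVI}
\end{align}

\item[(F3)] (\cite{Wa,BGL}.) For bounded Borel $\psi$,
\[
(P_s\psi(x))^2\leq e^{d(x,y)^2/2s}P_s(\psi^2)(y),\qquad 2s|\nabla P_s\psi|^2\leq P_s(\psi^2).
\]
Applying the first inequality to truncations of $p_s(x,\cdot)$ and integrating in $y$ gives
\begin{equation}\label{kernel}
p_{2s}(x,x)\leq \sqrt e\,/\vol_f(B_{\sqrt s}(x)).
\end{equation}
\end{itemize}

\section{Vanishing results}\label{sec_van}

In this section $\ricc_f\geq0$. Fix $o\in M$, and write $r=d(o,\cdot)$ and $V(t)=\vol_f(B_t(o))$. The level sets of $r$ have measure zero. We begin with a weighted version of the linear growth theorem of Calabi and Yau.

\begin{lemma}\label{lem_lin}
If $\vol_f(M)=\infty$, then $V(t)\leq3(t/R)V(R)$ for $0<t\leq R$. If $\vol_f(M)<\infty$, then $\int_Mr<\infty$.
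\end{lemma}

\begin{proof}
Let $A_T=\{T\leq r<T+1\}$. If $\vol_f(A_T)\leq T^{-3}$ for all large $T$, then both $\vol_f(M)$ and $\int r$ are finite.

Otherwise, let $T\to\infty$ along a sequence with $\vol_f(A_T)>T^{-3}$. Fix $a>t>0$, and apply \eqref{BM} to $B_t(o)$ and $A_T$ with $\tau=a/T$. The intermediate points satisfy $|r-a|\leq t+o(1)$, and $T^{-3\tau}\to1$. Hence $V(a+t)-V(a-t)\geq V(t)$. Taking $a=2t,4t,\dots$ gives $V((2j+1)t)\geq(j+1)V(t)$. So the volume is infinite and the first inequality holds.
\end{proof}

No doubling property is available, so we select suitable scales. Set $p=m+1$ and $\epsilon=2^{-p}/12$. Call $R>0$ \emph{good} if
\begin{equation}\label{good}
V(t)\geq(t/R)^pV(R)\qquad\text{for all }0<t\leq R .
\end{equation}

\begin{lemma}\label{lem_good}
Let $M$ be non--compact and $f$--parabolic. Then there are arbitrarily large good radii. For every good $R$,
\begin{equation}\label{shell}
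V(t)-V(t-w)\leq C(m)\,\frac wR\,V(R)\qquad\text{if }\epsilon R\leq t\leq R,\ 0<w\leq t .
\end{equation}
\end{lemma}

\begin{proof}
Parabolicity is equivalent to $\int_1^\infty p_s(o,o)\,ds=\infty$, see \cite{Gr}. Since $p>2$, \eqref{kernel} gives $\liminf_{t\to\infty}V(t)/t^p=0$. On the other hand $V(t)/t^p\to\infty$ as $t\to0$. A minimum point of $V(t)/t^p$ on $(0,T]$ is good, and such points tend to infinity with $T$.

To prove \eqref{shell}, rescale the metric and the measure so that $R=V(R)=1$. Fix $t\in[\epsilon,1]$, and let $g(w)=V(t)-V(t-w)\leq1$. For $w\leq\epsilon/4$, put
\[
\tau=1-\frac{w+2w^2}{t}\geq1-\frac{2w}{\epsilon},\qquad w'=2w+4w^2\leq t .
\]
If $c$ is a minimizing geodesic from $B_{w^2}(o)$ to $\{t-w\leq r\leq t\}$, then
\[
t-w'=\tau t-w-2w^2\leq r(c(\tau))\leq\tau t+2w^2=t-w .
\]
By \eqref{BM} and \eqref{good},
\[
g(w')\geq g(w)+g(w)^\tau w^{2p(1-\tau)}\geq2g(w)\,w^{4pw/\epsilon}.
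\]
Thus
\[
\frac{g(w)}{w}\leq(1+2w)\,w^{-4pw/\epsilon}\,\frac{g(w')}{w'}\leq e^{C\sqrt w}\,\frac{g(w')}{w'} .
\]
Iterate until the width exceeds $\epsilon/4$; at that point the quotient is at most $4/\epsilon$. The width at least doubles at each step, so the product of the factors $e^{C\sqrt w}$ is bounded in terms of $m$.
\end{proof}

Fix $\hat o\in\pi^{-1}(o)$, and let $\hat V(t)=\vol_f(B_t(\hat o))$. We also write $r$ for $r\circ\pi=d(\Gamma\hat o,\cdot)$. The next estimate shows that $\hM$ cannot grow much faster than $M$ if $u$ has little energy at infinity.

\begin{proposition}\label{prop_key}
Under the assumptions of Theorem \ref{thB} (\textbf{I}), there is $C=C(m,N)$ such that, for every good $R$ and every $0<K\leq R$,
\begin{equation}\label{key}
\log\frac{R\,\hat V(K)}{K\,V(R)}\leq C+C\,\frac{KR}{V(R)}\,E(R),\qquad E(R):=\int_{M\setminus B_{\epsilon R}(o)}|du|^2 .
\end{equation}
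\end{proposition}

We shall lift a measure spread over an annulus and move it halfway towards the balls of radius $K$ about the orbit of $\hat o$. If these balls have large volume, the entropy drops. The motion is radial up to errors of order $K$, and this allows us to bound the drop by running the heat flow for the time $KR$.

\begin{proof}
\textbf{Step a.} By Lemma \ref{lem_lin} and \eqref{good},
\[
V(R/2)-V(2\epsilon R)\geq2^{-p-1}V(R).
\]
Let $\eta:M\to[0,1]$ be a Lipschitz function which equals $1$ on $\{2\epsilon R\leq r\leq R/2\}$, vanishes outside $\{\epsilon R<r<R\}$, and satisfies $|\nabla\eta|\leq1/(\epsilon R)$. Then $Z=\int_M\eta^2\geq2^{-p-1}V(R)$. With $\phi$ as in \eqref{gauge}, define
\[
\mu=Z^{-1}\eta^2\,dV_f\ \text{ on }M,\qquad \hat\mu=Z^{-1}\phi^2(\eta\circ\pi)^2\,dV_f\ \text{ on }\hM .
\]
The measure $\hat\mu$ has compact support, and $\pi_*\hat\mu=\mu$. It is concentrated on a set of volume at most $JV(R)$. Hence
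\begin{equation}\label{bounds}
I(\mu)\leq\frac C{R^2},\qquad I(\hat\mu)\leq\frac C{R^2}+\frac{C\,E(R)}{V(R)},\qquad \Ent\hat\mu\geq-\log\big(JV(R)\big).
\end{equation}

\textbf{Step b.} Let $S_j=\{jK\leq r<(j+1)K\}\subset\hM$ and $a_j=\hat\mu(S_j)$. By \eqref{shell}, $a_j\leq CK/R$. We keep only the finitely many $j$ with $a_j>0$, and set $\mu_j=a_j^{-1}\hat\mu|_{S_j}$.

Choose a Borel map $y\mapsto o_y\in\Gamma\hat o$ with $d(y,o_y)=r(y)$. Let $\nu_j$ be the average, with respect to $d\mu_j(y)$, of the normalized restrictions of $dV_f$ to $B_K(o_y)$. Then $\nu_j$ is compactly supported in $\{r\leq K\}$, its density is at most $1/\hat V(K)$, and
\begin{equation}\label{cost}
W_2^2(\mu_j,\nu_j)\leq\int(r+K)^2d\mu_j\leq(j+2)^2K^2 .
\end{equation}
Let $\sigma_j=\varrho_j\,dV_f$ be the midpoint of $\mu_j$ and $\nu_j$ given by (F1), so that
\begin{equation}\label{mid}
\Ent\sigma_j\leq\tfrac12\Ent\mu_j-\tfrac12\log\hat V(K).
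\end{equation}
Put $\sigma=\sum_ja_j\sigma_j=\varrho\,dV_f$.

Choose $j$ at random with probabilities $a_j$, and then the random geodesic from $\mu_j$ to $\nu_j$. Denote its initial point, midpoint and length by $y$, $z$ and $L$. The laws of $y$ and $z$ are $\hat\mu$ and $\sigma$. Since $r$ is $1$--Lipschitz,
\begin{equation}\label{radial}
L\geq jK-K,\qquad jK-\tfrac12L\leq r(z)\leq K+\tfrac12L .
\end{equation}
The first inequality and \eqref{cost} give $\mathbb E|L-jK|\leq4K$. The other two give $|2r(z)-jK|\leq2K+|L-jK|$. Therefore
\[
\mathbb E\,|j-2r(z)/K|\leq6 .
\]
The numbers $b_j(z)=\frac14e^{-|j-2r(z)/K|}$ have sum at most $1$. By concavity of the logarithm,
\[
\sum_j\int a_j\varrho_j\log\frac{\varrho}{a_j\varrho_j}\leq-\sum_j\int a_j\varrho_j\log b_j\leq6+\log4<8 .
\]
In other words,
\[
\Ent\sigma\leq\sum_ja_j\Ent\sigma_j+\sum_ja_j\log a_j+8 .
\]
As the $S_j$ are disjoint, $\Ent\hat\mu=\sum_ja_j\Ent\mu_j+\sum_ja_j\log a_j$. Using \eqref{mid} and $a_j\leq CK/R$, we obtain
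\begin{equation}\label{upper}
\Ent\sigma\leq\frac12\Ent\hat\mu+\frac12\log\frac{K}{R\,\hat V(K)}+C .
\end{equation}

\textbf{Step c.} Let $\bar r=\|r\|_{L^2(\mu)}\leq R$ and $a=(\bar r+K)/2\leq R$. By \eqref{cost}, $(\mathbb EL^2)^{1/2}\leq2a$. Together with \eqref{radial}, this yields
\[
W_2(\hat\mu,\sigma)\leq a,\qquad \|r\|_{L^2(\sigma)}\leq a+K .
\]
Take $s=KR$. Since $\pi_*P_s\hat\mu=P_s\mu$, we may apply \eqref{speed} on $M$. By \eqref{bounds},
\[
\|r\|_{L^2(P_s\hat\mu)}=\|r\|_{L^2(P_s\mu)}\geq\bar r-W_2(P_s\mu,\mu)\geq\bar r-CK .
\]
Consequently
\[
W_2(P_s\hat\mu,\sigma)\geq\|r\|_{L^2(P_s\hat\mu)}-\|r\|_{L^2(\sigma)}\geq a-CK .
\]
Since $(a-b)_+^2\geq a^2-2ab$ for $a,b\geq0$, it follows that
\[
W_2^2(P_s\hat\mu,\sigma)-W_2^2(\hat\mu,\sigma)\geq-CKR=-Cs .
\]
Now \eqref{EVI} on $\hM$, together with \eqref{bounds} and $K\leq R$, gives
\[
\Ent\hat\mu\leq\Ent\sigma+C+C\,\frac{KR}{V(R)}\,E(R).
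\]
Inserting \eqref{upper}, and then the last inequality of \eqref{bounds}, proves \eqref{key}.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thB} (\textbf{I}))]
Suppose that $\Gamma$ has an infinite subgroup generated by finitely many elements, each moving $\hat o$ by at most $L_0\geq1$. We count orbit points as in \cite{An}. Below, $c>0$ denotes constants independent of $K$, $R$ and $\Lambda$.

For every integer $n\geq1$, at least $n$ elements have word length at most $n$. The Dirichlet domain centered at $\hat o$ meets $B_{K/2}(\hat o)$ in a set of volume $V(K/2)$, whose translates are essentially disjoint. Taking $n=\lfloor K/(2L_0)\rfloor$ gives
\begin{equation}\label{orbit}
\hat V(K)\geq cK\,V(K/2)\qquad\text{for }K\geq2L_0 .
\end{equation}
By Lemma \ref{lem_lin}, also $V(t)\geq ct$ for $t\geq1$.

Fix a large $\Lambda$, let $R\to\infty$ through good radii, and choose
\[
K=\min\{R,\ \Lambda V(R)/R\}.
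\]
Then $K\geq2L_0$ for $\Lambda$ and $R$ large. The right--hand side of \eqref{key} is at most $C+C\Lambda E(R)$, which tends to $C$. By \eqref{orbit}, the left--hand side is at least $\log\big(cR\,V(K/2)/V(R)\big)$. If $K=R$, this is at least $\log(cR)$ by \eqref{good}. If $K<R$, it is at least $\log(c\Lambda)$. For $\Lambda$ large enough we reach a contradiction.
\end{proof}

\section{Spectral assumptions}\label{sec_spec}

For a complete weighted manifold $X$, let $\cD(X)$ be the space of $\varphi\in W^{1,2}_{loc}$ with $|\nabla\varphi|\in L^2$. It is a Hilbert space with squared norm $\int_X|\nabla\varphi|^2+\int_B\varphi^2$, where $B$ is a fixed ball. Let $\cD_0(X)$ be the closure of $C_c^\infty(X)$, and let $\cH(X)$ be the subspace of $f$--harmonic functions, constants included.

Since $\cD_0$ is weakly closed, it contains the $L^2_{loc}$ limit of any sequence in $\cD_0$ with bounded energies. The manifold $X$ is $f$--parabolic exactly when $1\in\cD_0$. Otherwise the energy defines an equivalent norm on $\cD_0$, and orthogonal projection gives the classical Royden decomposition $\cD=\cD_0\oplus\cH$.

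Non--parabolicity passes to coverings, since it amounts to the existence of a non--constant positive $f$--superharmonic function \cite{Gr}. For non--compact $M$, assumption \eqref{H} also passes to coverings. Indeed, its integral inequality is equivalent to the existence of a positive solution of $\Delta_fw+k^2w=0$, by \cite{FCS} and conjugation with $e^{-f/2}$.

The following proposition needs no curvature assumption. It is an analogue of the Li--Tam construction \cite{LT}, with sheets of the covering in the role of ends.

\begin{proposition}\label{prop_harm}
Suppose that $M$ is not $f$--parabolic, that $N$ is complete, and that $u:M\to N$ has finite $f$--energy. Then there is $h\in\cH(\hM)$ whose translates $h\circ\gamma$, $\gamma\in\Gamma$, are linearly independent. In particular $|\Gamma|\leq\dim\cH(\hM)$.
\end{proposition}

\begin{proof}
Fix $q\in N$, and let $\chi_R=(1-d_N(q,\cdot)/R)_+$. As $R\to\infty$, the functions $\chi_R\circ u$ tend to $1$ locally uniformly, with bounded energies. Hence $\chi_R\circ u\notin\cD_0(M)$ for some $R$. The support of $\chi_R$ is compact. A finite partition of unity therefore yields a function $\chi$ as in Lemma \ref{lem_lift} with $\chi\circ u\notin\cD_0(M)$.

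The function $\phi_\chi$ has the same energy as $\chi\circ u$. Let $h\in\cH(\hM)$ be such that $\phi_\chi-h\in\cD_0(\hM)$. Suppose that a non--trivial finite combination $\sum c_\gamma\,h\circ\gamma$ vanishes. After translating and scaling, we may assume $c_1=1$. Then $\Phi=\sum c_\gamma\,\phi_\chi\circ\gamma$ belongs to $\cD_0(\hM)$. Moreover $|\Phi|\geq\phi_\chi$, because the sets $\{\phi_\chi\circ\gamma>0\}$ are disjoint.

Choose $\varphi_j\in C_c^\infty(\hM)$ converging to $\Phi$ in $\cD(\hM)$. The functions $\psi_j=\min\{|\varphi_j|,\phi_\chi\}$ have compact support and bounded energies, and they converge to $\phi_\chi$ in $L^2_{loc}$. They vanish outside $\{\phi_\chi>0\}$, where $\pi$ is injective. So $\sum_\gamma\psi_j\circ\gamma$ descends to a compactly supported function on $M$ with the same energy as $\psi_j$. These functions converge to $\chi\circ u$ in $L^2_{loc}$. Hence $\chi\circ u\in\cD_0(M)$, a contradiction.
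\end{proof}

We turn to the equality case of the Bochner argument. It is modeled on the splitting theorems of Li and Wang \cite{LW}. The use of null sequences comes from criticality theory; see \cite{CMMR}.

\begin{proposition}\label{prop_boch}
Let $X$ be complete and not $f$--parabolic, and assume \eqref{H} on $X$. Then $\dim\cH(X)\leq2$. If $h\in\cH(X)$ is non--constant, then $X=\rr\times\Sigma$, $h=h(t)$, and $f$ has the form described in Theorem \ref{thB} (\textbf{II}).
\end{proposition}

\begin{proof}
Let $h\in\cH(X)$ be non--constant. Set $\rho=|\nabla h|$ and $Q(\varphi)=\int(|\nabla\varphi|^2-k^2\varphi^2)$. The weighted Bochner formula reads
\[
\tfrac12\Delta_f\rho^2=|\Hess h|^2+\ricc_f(\nabla h,\nabla h).
\]
For compactly supported Lipschitz $\eta$, integration by parts gives
\begin{multline*}
Q(\eta\rho)+\int\eta^2\big(|\Hess h|^2-|\nabla\rho|^2\big)\\
+\int\eta^2\big(\ricc_f(\nabla h,\nabla h)+k^2\rho^2\big)=\int\rho^2|\nabla\eta|^2 .
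\end{multline*}
The three terms on the left are non--negative. Take the usual cut--offs $\eta_R$, equal to $1$ on $B_R$ and with $|\nabla\eta_R|\leq1/R$. Letting $R\to\infty$, we obtain
\begin{equation}\label{equal}
Q(\eta_R\rho)\to0,\qquad |\Hess h|=|\nabla\rho|\ \text{ a.e.},\qquad \ricc_f(\nabla h,\nabla h)=-k^2\rho^2 .
\end{equation}
The Cauchy--Schwarz inequality for $Q$ shows that $\rho$ is a weak solution of $\Delta_f\rho+k^2\rho=0$. Hence $\rho>0$ by the strong maximum principle. Write $dh=\rho\,e$. Since $|\Hess h|^2=|\nabla\rho|^2+\rho^2|\nabla e|^2$, the unit $1$--form $e$ is parallel. It follows that $d\rho\wedge e=0$.

Suppose that $dh_1=\rho_1e_1$ and $dh_2=\rho_2e_2$ are linearly independent, with $h_1,h_2\in\cH(X)$. No non--trivial combination of them vanishes at any point, so $e_1$ and $e_2$ are pointwise independent. The direction of $\rho_1e_1+\rho_2e_2$ is parallel, so $\rho_1/\rho_2$ is constant. Then $d\rho_1$ is proportional to both $e_1$ and $e_2$, and $\rho_1$ is constant. This forces $\vol_f(X)<\infty$, contrary to non--parabolicity. Thus $\dim\cH(X)\leq2$.

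By the de Rham theorem, the universal cover of $X$ splits off a line with $e=dt$, and $h$ is a strictly increasing function of $t$. Deck transformations over $X$ preserve $h$, hence $t$. So $X=\rr\times\Sigma$. The equation $h''=h'\,\partial_tf$ gives $f=f_1(t)+f_2(y)$ with $f_1=\log h'$, and \eqref{equal} gives $f_1''=-k^2$. Finally,
\[
\vol_{f_2}(\Sigma)\int_\rr e^{f_1}dt=\int_X|\nabla h|^2<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thB} (\textbf{II}))]
Propositions \ref{prop_harm} and \ref{prop_boch} give $|\Gamma|\leq2$, and they give the splitting of $\hM$ when $\Gamma=\{1,\gamma\}$. In that case let $h$ be as in Proposition \ref{prop_harm}. Then $\gamma^*dh=\pm dh$. The plus sign and $\gamma^2=1$ would give $h\circ\gamma=h$, so $\gamma$ reverses the line. If $k\equiv0$, then $f_1$ would be affine and $e^{f_1}$ would not be integrable.
\end{proof}

Below $H=1$ the conclusion fails on every punctured closed manifold whose inclusion is not null--homotopic. The construction is Witten's deformation \cite{Wi}, combined with the IMS localization formula.

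\begin{proposition}\label{prop_sharp}
Let $N^m$ be closed, $m\geq2$, and let $0<H<1$. Then $M=N\setminus\{x_0\}$ carries a complete metric and smooth functions $f,k$ such that
\[
\ricc_f\geq-k^2,\qquad \lambda_1(-\Delta_f-Hk^2)\geq0,\qquad \vol_f(M)=\infty .
\]
The inclusion $M\to N$ is homotopic to a map of finite $f$--energy. For $N=\mathbb T^m$, this map is not homotopic to a constant.
\end{proposition}

\begin{proof}
Let $F$ be a Morse function on $N$ whose only local minimum is $F(x_0)=0$, and let $f_0=\frac12\log F$. Choose a metric on $M$ with two properties. First, the end is a cylinder $[t_0,\infty)\times\mathbb S^{m-1}$ on which $f_0=-t$. Second, the metric is Euclidean in disjoint Morse charts about the critical points, in which
\[
f_0=\mathrm{const}+\tfrac12(-x_1^2\pm x_2^2\pm\dots\pm x_m^2).
\]
Take smooth $\zeta_1,\zeta_2$ with $\zeta_1^2+\zeta_2^2=1$, such that $\zeta_1$ is compactly supported in these charts and $\zeta_2$ vanishes near the critical points.

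Set $f=\tau f_0$ with $\tau\geq1$. There is a bounded smooth function $\kappa$, independent of $\tau$ and equal to $1$ on $\supp\zeta_1$, such that $\ricc_f\geq-\tau\kappa^2=:-k^2$. For any vector field $W$, expanding $\int|\nabla\varphi+\varphi W|^2\geq0$ gives
\[
\int|\nabla\varphi|^2\geq\int\big(\dive W-Wf-|W|^2\big)\varphi^2 .
\]
On $\supp\zeta_1$, take $W=\tau x_1\partial_1$; the bracket equals $\tau$. On $\supp\zeta_2$, take $W=-\nabla f/2$; the bracket equals $\frac14|\nabla f|^2-\frac12\Delta f\geq c\tau^2-C\tau$. For all $\varphi\in C^\infty_c(M)$ we get
\begin{align*}
\int|\nabla\varphi|^2&=\sum_{i=1}^2\int\big(|\nabla(\zeta_i\varphi)|^2-|\nabla\zeta_i|^2\varphi^2\big)\\
&\geq\int\big(\tau\zeta_1^2+(c\tau^2-C\tau)\zeta_2^2-C\big)\varphi^2\geq H\int k^2\varphi^2,
\end{align*}
provided $\tau$ is large. Collapsing a small ball about $x_0$ deforms the inclusion into a smooth map which is constant outside a compact set.
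\end{proof}

\section{Finite weighted volume}\label{sec_fin}

In this section parallel vector fields are produced from functions with spectrum close to $0$. The idea is related to the construction of equivariant harmonic maps into Hilbert spaces by Mok \cite{Mo} and Korevaar--Schoen \cite{KS}.

To prevent loss of mass at infinity, we use a theorem of E. Milman \cite[Theorem 1.5]{Mi}. It states that a complete oriented manifold with $\ricc_f\geq0$ and finite $f$--volume satisfies a Poincar\'e inequality
\begin{equation}\label{poinc}
\int_M(\theta-\bar\theta)^2\leq C\int_M|\nabla\theta|^2,
\end{equation}
provided $\int|\psi-\bar\psi|$ is bounded over all $1$--Lipschitz $\psi$. Here bars denote averages. This proviso holds by Lemma \ref{lem_lin}, since $\int|\psi-\bar\psi|\leq2\int r$. Orientability can be arranged by passing to a double cover.

\begin{proof}[Proof (of Theorem \ref{thB} (\textbf{III}))]
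\textbf{Step a.} Let $G=\pi_1(M)$. Let $\mathcal P$ be the space of parallel vector fields $X$ on $\tM$ with $\ricc_f(X,\cdot)=0$, and put $\ell=\dim\mathcal P$. For $X\in\mathcal P$ we have $\ricc(X,\cdot)=0$. Hence $\Hess f(X,\cdot)=0$, and $Xf$ is constant.

The orthogonal projection $W$ of $\nabla f$ onto the distribution spanned by $\mathcal P$ is therefore parallel. It descends to $M$, where $e^f\dive(e^{-f}W)=-|W|^2$. Integrating against cut--offs and using $\vol_f(M)<\infty$, we find $W=0$. Thus $\tM=\rr^\ell\times\Sigma$, where $\mathcal P$ is tangent to $\rr^\ell$ and $f$ is a function on $\Sigma$. The group $G$ preserves this splitting.

\textbf{Step b.} We show that the bottom of the spectrum of $-\Delta_f$ on $\tM$, and hence on $\Sigma$, is $0$. Let $\mathcal F$ be a Borel fundamental domain, and let $q_\gamma=P_s1_{\gamma\mathcal F}$. Then $q_\gamma=q_1\circ\gamma^{-1}$ and $\sum_\gamma q_\gamma=1$.

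Fix a unit vector $e\in T_x\tM$. Apply the second inequality of (F3) to finite sums $\psi=\sum c_\gamma1_{\gamma\mathcal F}$ with $c_\gamma=e(q_\gamma)/q_\gamma(x)$. This gives $\sum_\gamma e(q_\gamma)^2/q_\gamma(x)\leq1/(2s)$. Summing over an orthonormal basis and integrating over $\mathcal F$, we get
\[
\int_{\tM}|\nabla\sqrt{q_1}|^2\leq\frac m{8s}\vol_f(M)=\frac m{8s}\int_{\tM}q_1 .
\]
The claim follows on letting $s\to\infty$.

\textbf{Step c.} Suppose that $\vol_f(\Sigma)=\infty$. Then $0$ is not an eigenvalue on $\Sigma$, so the spectrum accumulates at $0$. Let $\delta>0$. By the spectral theorem and essential self--adjointness, there is $h_0\in C_c^\infty(\Sigma)$ with $\int(\Delta_fh_0)^2<\delta\int|\nabla h_0|^2$.

Multiply $h_0$ by a sufficiently dilated cut--off function on $\rr^\ell$, and integrate the Bochner formula. We obtain $h\in C_c^\infty(\tM)$ with
\[
\int_{\tM}\mathcal E(h)<\delta\int_{\tM}|\nabla h|^2,\qquad \mathcal E(h):=|\Hess h|^2+\ricc_f(\nabla h,\nabla h)+|\nabla^{\rr^\ell}h|^2 .
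\]
The function $\theta=(\sum_{\gamma\in G}|\nabla h|^2\circ\gamma)^{1/2}$ descends to $M$, and $\int_M|\nabla\theta|^2\leq\delta\int_M\theta^2$. Let $B\subset\tM$ be a fixed small ball which embeds in $M$. For small $\delta$, \eqref{poinc} shows that $\theta$ is close to its average in $L^2$, relative to its norm. Therefore
\[
\sum_{\gamma\in G}\int_{\gamma B}|\nabla h|^2\geq c\int_{\tM}|\nabla h|^2,
\]
with $c>0$ independent of $\delta$.

Let $B_j$ be the ball of radius $j$ concentric with $B$. Its translates have finite multiplicity $n_j$. For large $j$, take $\delta=1/(jn_j)$. Then $\sum_\gamma\int_{\gamma B_j}\mathcal E(h)<j^{-1}\int_{\tM}|\nabla h|^2$. Comparing the two sums, we find a multiple $h_j$ of a translate of $h$ such that
\[
\int_B|\nabla h_j|^2=1,\qquad \int_{B_j}\mathcal E(h_j)\leq\frac1{cj}.
\]
By local Poincar\'e inequalities for $|\nabla h_j|$ and Rellich's theorem, a subsequence of $\nabla h_j$ converges in $L^2_{loc}$ to a vector field $X\neq0$. This field is parallel and orthogonal to $\rr^\ell$, and $\ricc_f(X,X)=0$. Since $\ricc_f\geq0$, we get $X\in\mathcal P$, which is absurd. Hence $\vol_f(\Sigma)<\infty$.

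\textbf{Step d.} The orbits of $G$ in $\Sigma$ are bounded. Otherwise $\Sigma$ would contain infinitely many disjoint unit balls of the same $f$--volume. So $G$ acts properly discontinuously on $\rr^\ell$. The kernel $F$ of this action is finite, and the image $G/F$ is discrete. Moreover
\[
\vol(\rr^\ell/G)\,\vol_f(\Sigma)=|F|\vol_f(M)<\infty .
\]
A discrete group of Euclidean isometries with finite covolume is cocompact, by Bieberbach's structure theorem; see \cite{Wo}.
\end{proof}

\section{Geometric context and applications}\label{sec_app}

\begin{proof}[Proof (of Theorem \ref{thA})]
As $N$ is an aspherical manifold, $\pi_1(N)$ is torsion free. Moreover, a map into $N$ is determined up to homotopy by the induced homomorphism of fundamental groups. If $u$ is not homotopic to a constant, then $\Gamma$ contains an element of infinite order. This rules out cases (\textbf{I}) and (\textbf{II}) of Theorem \ref{thB}. So (i) holds, and (\textbf{III}) gives (ii), with $\ell\geq1$ because $\pi_1(M)$ is infinite.

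The homomorphism $u_\sharp$ kills the finite kernel $F$ of the action on $\rr^\ell$. It induces a surjection $\vartheta$ from the crystallographic group $G'=\pi_1(M)/F$ onto $\Gamma$. Thus $\Gamma$ is finitely generated, virtually abelian and torsion free. It is therefore the fundamental group of a compact flat manifold $Y=\rr^j/\Gamma$; see \cite{Wo}.

Let $T$ be the group of translations in $G'$ which $\vartheta$ maps to translations. It is a normal subgroup of finite index, and $\vartheta|_T$ extends to a linear map $A:\rr^\ell\to\rr^j$. The average of $\vartheta(\gamma)^{-1}\circ A\circ\gamma$ over $\gamma\in G'/T$ is a $\vartheta$--equivariant affine map. Its composition with the projection $\tM\to\rr^\ell$ descends to a totally geodesic map $\alpha:M\to Y$. Let $\beta:Y\to N$ be a smooth map inducing the inclusion $\Gamma\subset\pi_1(N)$. Then $\beta\circ\alpha$ induces $u_\sharp$, and (iii) follows.
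\end{proof}

\begin{remark}\label{rem_sharp}
The following examples show the role of the assumptions on $N$.

(1) If $N$ is not aspherical, let $\omega:\mathbb S^j\to N$, $j\geq2$, be smooth and not null--homotopic. On $M=\mathbb S^j\times\rr$ with $f=t^2/2$, we have $\ricc_f>0$. The map $u(x,t)=\omega(x)$ has finite $f$--energy and is not null--homotopic, while (ii) of Theorem \ref{thA} fails.

(2) Let $M=\mathbb S^1\times\rr$ be flat, with $f=0$. Let $N=\mathbb S^1\times\rr$ carry the hyperbolic metric $e^{-2y}dx^2+dy^2$. Then $u(x,t)=(x,\log(1+t^2))$ is a homotopy equivalence of finite energy. So compactness of $N$ cannot be dropped from Theorem \ref{thA} or from Theorem \ref{thB} (\textbf{I}).

(3) The manifold $M=(\rr\times\mathbb S^{m-1})/\{\pm1\}$ is a punctured $\mathbb{RP}^m$. It admits a map to $\mathbb{RP}^m$ which is constant outside a compact set and has $|\Gamma|=2$. With $f=0$ this falls under Theorem \ref{thB} (\textbf{I}). With $f=-t^2/2$ and $k=1$ it falls under (\textbf{II}).
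\end{remark}

Domains with simply connected boundary were the original application in \cite{SY}. For $\ricc\geq0$ they were also studied by C. Sormani \cite{So}, whose method extends to bounded $f$, see \cite{WW,RV}. For solitons, the last assertion of Corollary \ref{corD} is closely related to the theorems of O. Munteanu and J. Wang \cite{MW1,MW2} on connectedness at infinity, applied to the universal cover.

Let $D$ be as in Corollary \ref{corC}. The finite complex $D/\partial D$ has fundamental group $\pi_1(D)$. Embed it in a Euclidean space, and let $N$ be the double of a regular neighborhood, so that $N$ retracts onto $D/\partial D$. Collapsing the complement of $D$ and smoothing, we obtain a map $u:M\to N$ which is constant outside a compact set and such that
\begin{equation}\label{inj}
\pi_1(D)\longrightarrow\pi_1(M)\stackrel{u_\sharp}{\longrightarrow}\Gamma\quad\text{is injective.}
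\end{equation}

\begin{proof}[Proof (of Corollary \ref{corC})]
The group $\pi_1(D)$ is finitely generated. If $\vol_f(M)=\infty$, the claim follows from \eqref{inj} and parts (\textbf{I}) and (\textbf{II}) of Theorem \ref{thB}.

Suppose that $\vol_f(M)<\infty$ and that $\pi_1(D)$ is infinite. By \eqref{inj} and part (\textbf{III}), $\tM=\rr^\ell\times\Sigma$ with $\ell\geq1$. The factor $\Sigma$ is non--compact because $M$ is. Hence $\tM$ has one end. A lift of $\partial D$ is a compact hypersurface which separates $\tM$. One side contains a copy of the universal cover of $D$, and the other contains a covering of $\overline{M\setminus D}$. Both sides are unbounded, a contradiction.
\end{proof}

\begin{proof}[Proof (of Corollary \ref{corD})]
A non--trivial steady gradient soliton has $\lambda_1(-\Delta_f)>0$ by \cite{MW1}, so it is not $f$--parabolic. Theorem \ref{thB} (\textbf{II}) applies with $k\equiv0$.

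On a non--trivial expanding gradient soliton, \cite[Lemma 5.3]{MW2} gives $S-m\lambda>0$ and
\[
\int_M(S-m\lambda)\varphi^2\leq\int_M|\nabla\varphi|^2\qquad\text{for all }\varphi\in C_c^\infty(M).
\]
Thus $M$ is not $f$--parabolic. Since $S\geq(m-1)\lambda$, assumption \eqref{H} holds with $k^2=S-m\lambda$. If $|\Gamma|=2$, then $\lambda=\ricc_f(\partial_t,\partial_t)=f_1''=-k^2$. This means $S\equiv(m-1)\lambda$, which is excluded. In both cases $\Gamma$ is trivial, and the assertion about $D$ follows from \eqref{inj}.
\end{proof}

\end{document}
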